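\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rank}{rank}

\title[A short proof of the Reichstein--Scavia theorem]{A short proof that genus one curves do not split all Brauer classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Reichstein and Scavia on Brauer classes not split by torsors under $g$-dimensional abelian varieties. The proof has no case distinctions, and it replaces their quadratic bound in $g$ by a linear one.
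\end{abstract}

\maketitle

\section{Introduction}

A smooth integral variety $V$ over a field $F$ \emph{splits} a class $\alpha\in\Br(F)$ if $\alpha$ lies in the kernel of $\Br(F)\to\Br(V)$. In that case $\alpha_L=0$ for every field extension $L/F$ such that $V(L)\neq\emptyset$. We are interested in the case where $V$ is a torsor under an abelian variety. In dimension one these torsors are the genus one curves, and the basic problem is the following.

\begin{question}[Clark, Saltman]\label{question}
Is every Brauer class over every field split by some genus one curve?
\end{question}

The answer is known to be positive in several cases, including:
\begin{itemize}
\item classes of index at most $5$, by Swets \cite{swets} and de Jong--Ho \cite{dJH};
\item cyclic classes of degree $n$, provided that the field carries an elliptic curve $E$ with $E[n]\cong\Z/n\Z\times\mu_n$, by Antieau--Auel \cite[Theorem C]{AA};
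\item all classes over number fields, by Antieau--Auel--Scavia \cite{AAS}.
\end{itemize}
Moreover, Ho and Lieblich \cite{HL} showed that a splitting torsor always exists if the abelian variety may have arbitrary dimension.

Reichstein and Scavia \cite[Theorem 1.2]{RS} proved that no fixed dimension suffices, and so answered Question~\ref{question} in the negative. This note gives a simpler proof of their theorem, in a stronger form. For a prime $p$ and a fixed primitive $p$th root of unity $\zeta\in F$, we write $(u,v)_p\in\Br(F)$ for the class of the symbol algebra defined by $x^p=u$, $y^p=v$, $xy=\zeta yx$.

\begin{thm}\label{mainthm}
Fix a prime $p$ and a field $k$ of characteristic not $p$ containing a primitive $p$th root of unity $\zeta$. Put $F_r\coloneqq k(\!(t_1)\!)\cdots(\!(t_{2r})\!)$ and
\[
\alpha_r\coloneqq (t_1,t_2)_p+\dots+(t_{2r-1},t_{2r})_p\in\Br(F_r).
\]
If $r\geqslant 4g+1$, then no torsor under a $g$-dimensional abelian variety over $F_r$ splits $\alpha_r$.
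\end{thm}

In \cite{RS} the same conclusion is obtained under the hypothesis
\begin{equation}\label{old-bounds}
r\geqslant
\begin{cases}
5g^2+2g & (p>2,\ g\geqslant 2),\\
9g^2+2g-1 & (p=2,\ g\geqslant 2),\\
6 & (p>2,\ g=1),\\
7 & (p=2,\ g=1).
\end{cases}
\end{equation}
Each of these four numbers exceeds $4g+1$, so Theorem~\ref{mainthm} contains their result. Ofek, Reichstein and Scavia \cite[Theorem 1.8]{ORS} have since extended that result from Brauer classes to torsors under other algebraic groups, again with the bounds \eqref{old-bounds}. Linear growth in $g$ is the best one can hope for; see Remark~\ref{rmk-linear}.

Let us explain how our proof relates to that of \cite{RS}. The overall strategy is theirs: the torsor $T$ acquires a point over an extension whose Galois group has small rank, whereas the Galois group of a splitting field of $\alpha_r$ has rank at least $r$. Most of their paper is devoted to the first of these statements. They lift $T$ to a torsor under $A[p^e]$, where $A$ is the abelian variety, and adjoin \emph{all} the points of this finite torsor. They must then control the Galois action on $A[p^e]$. To do so, they compute its determinant by \'etale cohomology, and they bound the $p$-rank of $\mathrm{SL}_{2g}(\Z/p^e\Z)$ using congruence subgroups, the tabulated $p$-rank of $\mathrm{SL}_{2g}(\F_p)$, and separate calculations for $p=2$ and for $g=1$.

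We adjoin only \emph{one} point $x$ of the finite torsor. This is possible because we first pass to a field $K$ whose absolute Galois group is an abelian pro-$p$ group, so that $K(x)/K$ is automatically Galois. The cocycle $\sigma\mapsto\sigma x-x$ is injective on $\Gal(K(x)/K)$, and a short count (Lemma~\ref{lem-cocycle}) shows that this forces the rank to be at most $4g$ (Proposition~\ref{prop-upper}). No information about matrix groups is needed. Commutativity, which in \cite{RS} serves only for the lower bound on the rank, thus gives the upper bound as well. We reprove the lower bound in Proposition~\ref{prop-lower}.

\section{The rank of a group with an injective cocycle}

The \emph{rank} of a finite abelian $p$-group $M$ is its minimal number of generators. It satisfies $|M[p]|=|M/pM|=p^{\rank(M)}$, and it does not increase on passing to a subgroup or a quotient.

\begin{lemma}\label{lem-cocycle}
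Let $G$ and $M$ be finite abelian $p$-groups, with $G$ acting on $M$ by automorphisms. If there is an injective $1$-cocycle $c\colon G\to M$, then $\rank(G)\leqslant 2\rank(M)$.
\end{lemma}

\begin{proof}
We write $G$ multiplicatively and $M$ additively. By the cocycle relation $c(\sigma\tau)=c(\sigma)+\sigma c(\tau)$, the subgroup generated by $c(G)$ is $G$-stable, so we may assume that it equals $M$. From $c(\sigma\tau)=c(\tau\sigma)$ we get
\begin{equation}\label{symmetry}
(\sigma-1)c(\tau)=(\tau-1)c(\sigma)\qquad(\sigma,\tau\in G).
\end{equation}

Let $H\coloneqq\{\sigma\in G[p] : c(\sigma)\in pM\}$. This is the stabilizer of $0$ for the action $\sigma*m\coloneqq\sigma m+c(\sigma)$ of $G[p]$ on the set $M/pM$, so its index in $G[p]$ is at most $|M/pM|$. We will show that $c(H)\subset M[p]$. Since $c$ is injective, this gives $|G[p]|\leqslant|M/pM|\cdot|M[p]|$, which is the required inequality.

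Let $R\subset\End(M)$ be the commutative ring generated by the image of $G$, and let $J\subset R$ be the ideal generated by the elements $\tau-1$, for $\tau\in G$. These elements are nilpotent, because $(\tau-1)^{|G|}\equiv\tau^{|G|}-1=0$ modulo $pR$ and $p$ is nilpotent in $R$. Hence $1+J\subset R^\times$.

Given $\sigma\in H$, write $c(\sigma)=p\sum_\tau n_\tau c(\tau)$ with $n_\tau\in\Z$, and put $y\coloneqq\sum_\tau n_\tau(\tau-1)\in J$. For every $\rho\in G$, two applications of \eqref{symmetry} give
\[
(\sigma-1)c(\rho)=(\rho-1)c(\sigma)=p\sum_\tau n_\tau(\rho-1)c(\tau)=py\,c(\rho).
\]
The $c(\rho)$ generate $M$, so $\sigma=1+py$ in $R$. All powers of $\sigma$ therefore lie in $1+pJ$, and $1+\sigma+\dots+\sigma^{p-1}=p(1+z)$ for some $z\in J$. As $\sigma^p=1$, we obtain
\[
0=c(\sigma^p)=(1+\sigma+\dots+\sigma^{p-1})\,c(\sigma)=(1+z)\,p\,c(\sigma).
\]
Since $1+z$ is invertible, $p\,c(\sigma)=0$.
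\end{proof}

\begin{rmk}
Lemma~\ref{lem-cocycle} is a variant of known results on nilpotent rings. The identity \eqref{symmetry} is familiar from Sah's lemma, and it underlies the correspondence between abelian regular affine groups and commutative radical rings in \cite{CDS}. When $c(G)$ generates $M$, the rule $c(\sigma)\cdot m=(\sigma-1)m$ makes $M$ a commutative nilpotent ring, and $c$ embeds $G$ in its adjoint group. Dickenschied \cite[Lemma 2.4]{Dic} proved that the rank of the adjoint group of any finite nilpotent $p$-ring is at most twice the additive rank if $p$ is odd, and at most three times the additive rank if $p=2$. The two-step count above parallels the proof of this result by Guerboussa and Daoud \cite[Corollary B]{GD}; in our situation it gives the factor $2$ for every $p$.
\end{rmk}

\section{Points on torsors under abelian varieties}

For a field $K$ with separable closure $K_s$, we write $\Gamma_K\coloneqq\Gal(K_s/K)$.

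\begin{prop}\label{prop-upper}
Let $K$ be a field of characteristic not $p$ such that $\Gamma_K$ is an abelian pro-$p$ group, and let $T$ be a torsor under a $g$-dimensional abelian variety $A$ over $K$. Then $T(L)\neq\emptyset$ for some finite Galois extension $L/K$ with $\rank(\Gal(L/K))\leqslant 4g$.
\end{prop}

\begin{proof}
Since $\Gamma_K$ is a pro-$p$ group, the class $[T]\in H^1(K,A)$ is killed by a power $n$ of $p$. By the Kummer sequence $0\to A[n]\to A\to A\to 0$, it is represented by a cocycle with values in $A[n](K_s)\cong(\Z/n\Z)^{2g}$. In other words, there is a point $x\in T(K_s)$ such that $\sigma x-x\in A[n](K_s)$ for all $\sigma\in\Gamma_K$.

Let $L\coloneqq K(x)$ be the fixed field of the stabilizer of $x$. As $\Gamma_K$ is abelian and pro-$p$, the extension $L/K$ is Galois and $G\coloneqq\Gal(L/K)$ is a finite abelian $p$-group. The points $\sigma x$, for $\sigma\in G$, are pairwise distinct and lie in $T(L)$. Thus
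\[
c\colon G\longrightarrow A[n](L),\qquad \sigma\longmapsto\sigma x-x
\]
is an injective cocycle. The $G$-module $A[n](L)$ is a subgroup of $(\Z/n\Z)^{2g}$, so it has rank at most $2g$. By Lemma~\ref{lem-cocycle}, $\rank(G)\leqslant 4g$.
\end{proof}

\section{Splitting fields of a sum of symbols}

The next proposition is a version of \cite[Proposition 5.1]{RS}; see also \cite[Corollary 9.5]{TW}. The idea of using an isotropic subspace comes from the proof in \cite{RS}, where it is credited to the referee. That proof computes the group $H^2$ by means of the Hochschild--Serre spectral sequence and the K\"unneth formula. We only use that a $2$-coboundary on an abelian group, with trivial coefficients, is symmetric.

\begin{prop}\label{prop-lower}
Let $K$ be a field containing a primitive $p$th root of unity $\zeta$, such that $\Gamma_K$ is an abelian pro-$p$ group. Let $t_1,\dots,t_{2r}\in K^\times$ be linearly independent in $K^\times/K^{\times p}$. If a finite Galois extension $L/K$ splits $\alpha\coloneqq\sum_{i=1}^r(t_{2i-1},t_{2i})_p$, then $\rank(\Gal(L/K))\geqslant r$.
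\end{prop}

\begin{proof}
Define characters $\chi_j\colon\Gamma_K\to\F_p$ by $\sigma(t_j^{1/p})=\zeta^{\chi_j(\sigma)}t_j^{1/p}$. By Kummer theory they are linearly independent, so
\[
\chi\coloneqq(\chi_1,\dots,\chi_{2r})\colon\Gamma_K\longrightarrow\F_p^{2r}
\]
is surjective. The choice of $\zeta$ identifies $\Br(K)[p]$ with $H^2(\Gamma_K,\F_p)$, compatibly with restriction to $L$. Up to a sign depending only on conventions, $(t_i,t_j)_p$ corresponds to $\chi_i\cup\chi_j$; see \cite[Proposition 4.7.1]{GS}. Since $\alpha_L=0$, there is therefore a function $f\colon\Gamma_L\to\F_p$ such that
\[
\sum_{i=1}^r\chi_{2i-1}(\sigma)\chi_{2i}(\tau)=f(\sigma)+f(\tau)-f(\sigma\tau)\qquad(\sigma,\tau\in\Gamma_L).
\]
The right side is symmetric in $\sigma$ and $\tau$, because $\Gamma_L$ is abelian. Hence the subspace $W\coloneqq\chi(\Gamma_L)$ of $\F_p^{2r}$ is totally isotropic for the non-degenerate alternating form $\sum_i(u_{2i-1}v_{2i}-u_{2i}v_{2i-1})$, and so $\dim W\leqslant r$. The group $\Gal(L/K)=\Gamma_K/\Gamma_L$ surjects onto $\F_p^{2r}/W$, which has rank at least $r$.
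\end{proof}

\section{Proof of Theorem \ref{mainthm}}

Suppose that $\alpha_r$ is split by a torsor $T$ under a $g$-dimensional abelian variety over $F_r$. We must show that $r\leqslant 4g$. After base change to $\bar k(\!(t_1)\!)\cdots(\!(t_{2r})\!)$, we may take $k$ to be algebraically closed. Let $\ell$ be its characteristic exponent.

As in \cite{RS}, we use the standard description of $\Gamma_{F_r}$ given by ramification theory \cite[Lemma 5.1]{GR}: there is a closed normal pro-$\ell$ subgroup $\Delta\subset\Gamma_{F_r}$, trivial if $\ell=1$, such that $\Gamma_{F_r}/\Delta\cong\prod_{q\neq\ell}\Z_q^{2r}$, where $q$ runs over the primes different from $\ell$. Let $K$ be the fixed field of a Sylow pro-$p$ subgroup of $\Gamma_{F_r}$. Since $p\neq\ell$, the pro-$p$ group $\Gamma_K$ meets $\Delta$ trivially, and hence it is abelian.

The natural valuation $F_r^\times\to\Z^{2r}$ sends $t_1,\dots,t_{2r}$ to a basis, so these elements are linearly independent in $F_r^\times/F_r^{\times p}$. Every finite subextension of $K/F_r$ has degree prime to $p$, so taking norms shows that they remain independent in $K^\times/K^{\times p}$.

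Let $L/K$ be the extension given by Proposition~\ref{prop-upper} for the torsor $T_K$. Since $T$ splits $\alpha_r$ and $T(L)\neq\emptyset$, the field $L$ splits $\alpha_r$. Propositions~\ref{prop-lower} and~\ref{prop-upper} now give
\[
r\leqslant\rank(\Gal(L/K))\leqslant 4g,
\]
and the theorem is proved.\qed

\begin{rmk}\label{rmk-linear}
Suppose that $k$ is algebraically closed. Any elliptic curve $E$ over $k$ has $E[p]\cong\Z/p\Z\times\mu_p$, so by the theorem of Antieau and Auel quoted in the introduction, each symbol $(t_{2i-1},t_{2i})_p$ is split by a genus one curve $C_i$ over $F_r$. The product $C_1\times\dots\times C_r$ is a torsor under an $r$-dimensional abelian variety, and it splits $\alpha_r$. The least dimension of a torsor under an abelian variety which splits $\alpha_r$ therefore lies between $r/4$ and $r$.
\end{rmk}

\end{document}
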